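\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\goal}{\mathsf{goal}}
\newcommand{\sink}{\mathsf{sink}}
\newcommand{\U}{\mathcal U}
\newcommand{\T}{\mathcal T}
\newcommand{\Yes}{\mathit{Yes}}
\newcommand{\No}{\mathit{No}}
\newcommand{\boxit}[1]{\par\medskip\noindent\fbox{\begin{minipage}{0.96\linewidth}#1\end{minipage}}\par\medskip}

\title{Reachability in One-Clock Stochastic Timed Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A stochastic timed game is played on a timed automaton by a maximizer, a minimizer and chance. With several clocks, quantitative reachability is undecidable. With one clock, Bouyer and Forejt solved qualitative reachability for a single player against chance in 2009. Decidability for two players has remained a conjecture, and values have been computable only for restricted subclasses.

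We treat all one-clock games with uniform and exponential delays, with no assumption on resets or Zeno behavior. One step of our qualitative analysis adapts the global coarseness argument of Abdulla, Ben Henda and Mayr from Markov chains to these games.

1. The qualitative problems (can a player force the probability of reaching the target to be $1$, less than $1$, positive, or $0$?) are decidable in polynomial time.

2. The value of the game can be computed to any given precision.
\end{abstract}

\section{Introduction}

\paragraph{Timed systems with random delays.}
A stochastic timed automaton resolves the delays and edge choices of a timed automaton at random. For one clock these processes are well understood: almost-sure model checking is decidable \cite{STA}, and reachability probabilities can be approximated \cite{Tame}.

\paragraph{Games.}
Bouyer and Forejt \cite{BF} added two opposing players, who control the delays and edges in some of the locations. They showed that quantitative reachability is undecidable in general, and that qualitative reachability is decidable for one clock and one player (``$1\frac12$ players''). Akshay et al.\ \cite{Revisited} proved quantitative undecidability for $1\frac12$ players and four clocks. They also solved the quantitative problem for \emph{initialized} one-clock games, which have exponential delays and restrict the cycles without resets. Bertrand, Brihaye and Genest \cite{BBG} decided the value-1 problem for one-clock systems in which all delays are random and one player picks the edges.

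Two questions about one-clock games remained.
\begin{itemize}
\item Is qualitative reachability decidable with two players? A positive answer is conjectured in \cite{Revisited}.
\item Can the value be approximated? To our knowledge this was open even for one player.
\end{itemize}

\paragraph{Decisiveness.}
Abdulla, Ben Henda and Mayr \cite{ABM} call a Markov chain \emph{decisive} when almost every run enters either the target $F$ or the set $\widetilde F$ of states that cannot reach $F$. They give two sufficient conditions: a finite attractor, and \emph{global coarseness}, which is a uniform positive lower bound on the nonzero probabilities of reaching $F$. In a decisive chain, qualitative questions become graph questions. Moreover, the probability of reaching $F$ can be enclosed by collecting the mass that enters $F$ and the mass that enters $\widetilde F$.

The extension to Markov decision processes in \cite{MDP} concerns countable systems with finitely many actions per state, and it assumes a form of decisiveness. Timed games satisfy neither requirement. By waiting until just before a guard expires, a player can make the relevant probabilities arbitrarily small (Remark~\ref{rem:example}).

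\paragraph{Our contribution.}
We answer both questions positively; see Table~\ref{tab}.
\begin{itemize}
\item For the qualitative problem, we compute a set of states on which the game is globally coarse. There the maximizer wins almost surely by the argument of \cite{ABM}. Everywhere else the minimizer can prevent this.
\item For the quantitative problem, the finitely many states in which the clock is reset or meets a guard constant play a role similar to that of a finite attractor. We guess upper bounds for these states and verify each bound over a single excursion. We use one set for each bound, analogous to $\widetilde F$ and consisting of states from which the maximizer cannot exceed that bound. The main work is to show that these sets have finite certificates, also near the expiry of a guard.
\end{itemize}

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
One clock & chance only & $1\frac12$ players & $2\frac12$ players\\
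\hline
Qualitative reachability & \cite{STA} & \cite{BF} & Theorem~\ref{thm:qual}\\
Approximate value & \cite{Tame} & Theorem~\ref{thm:quant} & Theorem~\ref{thm:quant}\\
\hline
\end{tabular}
\caption{Algorithms for one-clock models without restrictions on resets.}\label{tab}
\end{table}

Several ingredients come from elsewhere. The polynomial-size regions are from \cite{LMS}, and cutting a one-clock game at region boundaries is from \cite{BLMR}. The right end of a region is also treated as a separate point in \cite{BBG}. Linking finitely many games by continuation values goes back to Everett \cite{Everett}, and guessing and verifying upper bounds is used in \cite{HK}. The outer loop of our qualitative algorithm is the usual one for almost-sure reachability \cite{AHK}.

\section{Timed Games and Unit Games}

\subsection{Stochastic Timed Games}

A \emph{one-clock stochastic timed game} has finitely many locations, some of which are targets, and finitely many edges between them. An edge has a \emph{guard} (an interval with endpoints in $\mathbb N\cup\{\infty\}$) and a positive rational weight, and it may reset the clock. We regard invariants as part of the guards. Each location $\ell$ has a positive rational rate $\lambda_\ell$, an owner of the delay, and an owner of the edge choice. Each owner is Max, Min or Chance. In \cite{BF,Revisited} the two owners coincide.

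Let $G_\ell$ be the union of the guards leaving $\ell$. In state $(\ell,x)$ the first owner selects a clock value $x'\in G_\ell\cap[x,\infty)$, and the second selects an edge whose guard contains $x'$.

Chance selects edges in proportion to their weights. It selects $x'$ by conditioning a measure $\nu_\ell$ on $[x,\infty)$. Here $\nu_\ell$ has density $e^{-\lambda_\ell x'}$ on $G_\ell$ if $G_\ell$ is unbounded, and density $1$ on $G_\ell$ otherwise. If $G_\ell\cap[x,\infty)$ is finite, Chance selects one of its points uniformly.

Strategies are Borel functions of the history. Max wins the plays that visit a target and loses all others, including blocked and Zeno plays. The \emph{value} of a state is the supremum over Max's strategies of the infimum over Min's strategies of the probability that Max wins.

\begin{rem}\label{rem:example}
Consider locations $a,b,c$, where $b$ and $c$ belong to Chance. From $a$ an edge with guard $[0,1)$ leads to $b$. From $b$ an edge with guard $[0,1)$ leads to $c$, and a resetting edge with guard $[1,2]$ leads to $a$. If $a$ is left at clock value $1-z$, then $c$ is reached in this round with probability $z/(1+z)$.

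Let $c$ be the target and let $a$ belong to Min. The finite stochastic game on regions is won almost surely by Max. Yet the value is $0$, since Min can use a sequence of values $z$ with a small sum.

Now let $a$ belong to Max, and let $c$ lead to a dead end under guard $[0,1)$ and to the target under guard $[1,2]$. The value is $1$, but Max can approach it only by making the probability of leaving the cycle in one round tend to $0$.
\end{rem}

\subsection{Unit Games}

We work with a normal form that records the time $z$ left in the current region.

\begin{defi}
A \emph{unit game} $\U$ has a finite set $Q$ of nodes and states $(q,z)\in Q\times(0,1]$. There are the following kinds of nodes.
\begin{itemize}
\item The absorbing nodes $\goal$ and $\sink$. Max wins by reaching $\goal$.
\item A \emph{restart} node $r$ has one successor $p(r)$ and moves to $(p(r),1)$.
\item At a \emph{choice} node, Max, Min or Chance selects a successor, and $z$ is unchanged. Chance uses fixed positive rational probabilities.
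\item At a \emph{delay} node with successor $q'$, Max or Min moves to $(q',u)$ for some $u\in(0,z]$ with $u<1$.
\item A \emph{deadline} node with successor $q'$ moves to $(q',u)$ with $u$ uniform in $(0,z)$.
\item A \emph{race} node has two successors, a node $q'$ and a restart node $r$. It carries a computable $\kappa>0$ and a positive smooth computable function $\omega$ on $[0,1]$. With probability $\kappa/(\kappa+\int_0^z\omega)$ it moves to $(r,z)$. Otherwise it moves to $(q',u)$, where $u$ has density proportional to $\omega$ on $(0,z)$.
\end{itemize}
The \emph{exits} are $\goal$, $\sink$ and the restart nodes. The \emph{timers} are the deadline and race nodes.
\end{defi}

\begin{lem}\label{lem:unit}
Every one-clock stochastic timed game can be translated effectively into a unit game with the same values and the same answers to the qualitative problems. The graph of the unit game is computable in polynomial time.
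\end{lem}
\begin{proof}
Let $0=c_0<\dots<c_m$ list $0$ and the guard constants. The regions are the points $c_i$, the intervals $(c_i,c_{i+1})$, and $(c_m,\infty)$. Represent $x\in(c_i,c_{i+1})$ by $z=(c_{i+1}-x)/(c_{i+1}-c_i)$, and use $z=1$ in the other regions.

For a location $\ell$ and a region $R$, node $[\ell,R]$ stands for the selection of a delay. If $R\subseteq G_\ell$, a choice node $\langle\ell,R\rangle$ stands for the selection of an edge. An edge to $\ell'$ leads to $[\ell',R]$ or, if it resets, to a restart node with successor $[\ell',\{0\}]$. To \emph{move on} means to go to a restart node with successor $[\ell,R^+]$, where $R^+$ is the next region.

Node $[\ell,R]$ is $\goal$ if $\ell$ is a target. Otherwise it is $\sink$ if $G_\ell$ meets neither $R$ nor a later region. Otherwise it moves on if $R\not\subseteq G_\ell$. The remaining cases are as follows.
\begin{itemize}
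\item If a player owns the delay, that player may go to $\langle\ell,R\rangle$, through a delay node if $R$ is a bounded open interval. The player may instead move on, provided $G_\ell$ meets a later region.
\item If Chance owns the delay and $R=(c_m,\infty)$, go to $\langle\ell,R\rangle$.
\item If Chance owns the delay and $R=\{c_i\}$, move on when $\nu_\ell[c_i,\infty)>0$. Otherwise go to $\langle\ell,R\rangle$ with probability $1/|G_\ell\cap[c_i,\infty)|$, and move on with the remaining probability.
\item If Chance owns the delay and $R=(c_i,c_{i+1})$, let $\kappa=\nu_\ell[c_{i+1},\infty)$. For $\kappa=0$ use a deadline node with successor $\langle\ell,R\rangle$. For $\kappa>0$ use a race between $\langle\ell,R\rangle$ and moving on, where $\omega$ is the density of $\nu_\ell$ in the coordinate $z$.
\end{itemize}
This only splits each delay at the region boundaries. The law of a random delay is preserved, since conditioning $\nu_\ell$ on two successive half-lines equals conditioning it on the second. We forget the exact clock value in $(c_m,\infty)$, which affects no later transition. A player could use that value only as extra randomness or memory, and all guarantees proved below hold against such opponents as well.
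\end{proof}

We use the following standard facts about finite turn-based stochastic games \cite{Condon}. Suppose there are terminal payoffs, and infinite plays receive a payoff $m$ that is at most every terminal payoff. Then the value is the least solution $\ge m$ of the optimality equations, and it is the limit of their iteration from $m$. Both players have optimal positional strategies. For rational data, the value is rational and computable.

\section{Values and their Properties}

Fix a unit game $\U$ and a rational $\Lambda>0$ with $\omega\le\Lambda\kappa$ at every race node. Functions are bounded and Borel, and they are defined on $Q\times[0,1]$, which includes the limit point $z=0$.

\subsection{The Optimality Operator}

Define the monotone operator $B$ by
\[
(Bg)(q,z)=\begin{cases}
1\text{ or }0 & q=\goal\text{ or }q=\sink,\\
g(p(q),1) & \text{restart},\\
\text{maximum, minimum or mean of the }g(q',z) & \text{choice},\\
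\sup_{0\le u\le z}g(q',u)\ \text{ or }\ \inf_{0\le u\le z}g(q',u) & \text{delay},\\
\int_0^1 g(q',zt)\,dt & \text{deadline},\\[2pt]
\dfrac{\kappa\, g(r,z)+\int_0^z\omega(u)g(q',u)\,du}{\kappa+\int_0^z\omega(u)\,du} & \text{race}.
\end{cases}
\]

\begin{lem}\label{lem:value}
The functions $V_n=B^n0$ increase uniformly to a Lipschitz function $V$. We have $BV=V$, and $V\le g$ whenever $g\ge0$ and $Bg\le g$. For every $\eta>0$, Max can reach $\goal$ within $n$ steps with probability at least $V_n-\eta$, and Min can keep the probability of ever reaching $\goal$ at most $V+\eta$. In particular, $V$ is the value.
\end{lem}
\begin{proof}
By induction, each $V_n$ takes values in $[0,1]$, is constant in $z$ at exits, and is $\Lambda$-Lipschitz in $z$. The choice, delay and deadline clauses preserve the Lipschitz constant. The result $h$ of the race clause has derivative
\[
h'(z)=\omega(z)\,\frac{g(q',z)-h(z)}{\kappa+\int_0^z\omega},
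\]
so $|h'|\le\Lambda$. The increasing sequence $V_n$ therefore converges uniformly, and $BV=V$. Minimality follows from the monotonicity of $B$.

With $j$ steps left, Max plays a move within $\eta/n$ of the optimum for $V_{j-1}$. Min plays her $j$-th move within $\eta2^{-j}$ of the optimum for $V$. Such moves exist and can be selected in a Borel way, since the functions are continuous and the legal delays are dense in $[0,z]$. Taking expectations step by step gives the two guarantees.
\end{proof}

\subsection{Excursions}

An \emph{excursion} is a play stopped at its first exit. A \emph{payoff vector} $y$ assigns a real number to each exit, with $y(\sink)$ minimal. An infinite excursion also receives $y(\sink)$.

Obtain $B_y$ from $B$ by replacing the clause for each exit $e$ with the constant $y(e)$, and replacing $g(r,z)$ in the race clause with $y(r)$. Let $f_y$ be the limit of the iteration of $B_y$ from the constant $y(\sink)$. A \emph{supersolution} for $y$ is a function $g\ge y(\sink)$ with $B_yg\le g$.

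As in Lemma~\ref{lem:value}, $f_y$ is Lipschitz with constant $\Lambda(\max y-\min y)$, satisfies $B_yf_y=f_y$, and lies below every supersolution. The clauses of $B_y$ at $z$ involve only arguments $u\le z$. Hence minimality also holds for supersolutions on an interval $[0,\varepsilon]$.

\begin{lem}\label{lem:basic}
The function $f_y$ is monotone in $y$, and $f_{ay+b}=af_y+b$ for $a\ge0$. For $0\le c<1$ we have $f_{y+c|y|}\ge f_y+c|f_y|$.
\end{lem}
\begin{proof}
Use induction on the iterates. For the last claim, the map $t\mapsto t+c|t|$ is continuous, increasing and convex. It therefore commutes with suprema and infima, and Jensen's inequality applies to the means.
\end{proof}

A \emph{guess} is a payoff vector $v$ with entries in $[0,1]$, $v(\goal)=1$ and $v(\sink)=0$. Let $v^*$ be the guess given by the values of $V$ at the exits.

\begin{lem}\label{lem:guess}
If a guess $v$ satisfies $f_v(p(r),1)\le v(r)$ for every restart node $r$, then $V\le f_v$. Moreover, $V=f_{v^*}$.
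\end{lem}
\begin{proof}
The hypothesis gives $Bf_v\le f_v$, so $V\le f_v$. Since $V$ is a supersolution for $v^*$, we have $f_{v^*}\le V$. Hence $v^*$ satisfies the hypothesis, and $V\le f_{v^*}$.
\end{proof}

\section{Qualitative Reachability}

A player \emph{forces} a condition on the probability of reaching the target if one strategy of that player ensures it against every opposing strategy.

\boxit{\textsc{Qualitative Reachability}\\
\textbf{Instance:} A one-clock stochastic timed game and a state.\\
\textbf{Task:} Decide whether Max forces probability $=1$ (or $>0$), and whether Min forces probability $<1$ (or $=0$).}

We first determine where $V$ is positive, treating $z=0$ separately. Let $P_0,P_1\subseteq Q$ be the least sets closed under the following rules, for $i\in\{0,1\}$.
\begin{itemize}
\item $\goal\in P_i$. A restart node $r$ is in $P_i$ if $p(r)\in P_1$.
\item A choice node of Min is in $P_i$ if all its successors are.
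\item A choice node of Max or Chance, a delay node of Max, or a deadline node is in $P_i$ if some successor is.
\item A delay node of Min is in $P_i$ if its successor is in $P_0$.
\item A race node is in $P_i$ if its restart node is. It is also in $P_1$ if its other successor is in $P_1$.
\end{itemize}
These sets are computable in polynomial time, and $P_0\subseteq P_1$.

\begin{lem}\label{lem:positive}
If $q\in P_0$, then $V(q,\cdot)>0$ on $[0,1]$. If $q\in P_1$, then $V(q,\cdot)>0$ on $(0,1]$. If $q\notin P_1$, then $V(q,\cdot)=0$.
\end{lem}
\begin{proof}
The first two claims follow by induction on the rules, using $BV=V$. At a delay node of Min we use that a positive continuous function on $[0,z]$ has a positive minimum.

For the third claim, let $g$ be the indicator function of $(P_0\times\{0\})\cup(P_1\times(0,1])$. Since the sets are closed under the rules, $Bg=0$ wherever $g=0$. At a delay node of Min this is witnessed by $u=0$. Thus $Bg\le g$, and $V\le g$.
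\end{proof}

Call $Y\subseteq Q$ \emph{closed} if it contains $\goal$, every choice node of Max in $Y$ has a successor in $Y$, and all other nodes in $Y$ have all their successors in $Y$. Restricting $\U$ to a closed set $Y$ gives a unit game $\U|Y$.

\begin{lem}\label{lem:coarse}
Let $Y$ be closed, and suppose that $P_1=Y$ in $\U|Y$. Then Max forces probability $1$ from every state with node in $Y$.
\end{lem}
\begin{proof}
We work in $\U|Y$. Every restart node is in $P_0$, because its successor is in $P_1$. Hence every race node is in $P_0$. The remaining rules have the same form for $P_0$ and $P_1$, so induction on the derivation of $P_1$ gives $P_0=Y$.

By Lemma~\ref{lem:positive}, $V$ is positive on the compact set $Y\times[0,1]$. By Lemma~\ref{lem:value} there are $n$ and $\alpha>0$ such that, from every state, Max can reach $\goal$ within $n$ steps with probability at least $\alpha$. This is global coarseness, and we conclude as in \cite[Section 3]{ABM}. Max starts this strategy afresh every $n$ steps. The probability of missing $\goal$ for $jn$ steps is then at most $(1-\alpha)^j$.
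\end{proof}

\begin{thm}\label{thm:qual}
\textsc{Qualitative Reachability} is decidable in polynomial time. From every state, either Max forces $=1$ or Min forces $<1$, and either Max forces $>0$ or Min forces $=0$.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:unit} it suffices to treat a unit game. In actual plays $z>0$, so each successor of a random node has positive probability.

Let $A$ be the least set that contains $\goal$, each choice node of Min with all successors in $A$, and each other node with some successor in $A$. By induction on this definition, Max forces $>0$ from $A$. Outside $A$, Min can avoid $A$ forever.

For the other two conditions, start with $X=\emptyset$ and repeat the following steps.
\begin{enumerate}
\item Let $Y=Q\setminus X$ and compute $P_1$ in $\U|Y$. If $P_1=Y$, stop.
\item Add $Y\setminus P_1$ to $X$.
\item As long as possible, add to $X$ any choice node of Max with all successors in $X$, and any other node with some successor in $X$.
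\end{enumerate}
The set $Y$ is closed in every round, and there are at most $|Q|$ rounds. By Lemma~\ref{lem:coarse}, Max forces $=1$ from the final $Y$.

We show by induction that Min forces $<1$ from $X$. From a node added in step 3, Min can ensure that the next node lies in the earlier part of $X$ with positive probability, and the claim follows.

At a node added in step 2, the value of $\U|Y$ is $0$ by Lemma~\ref{lem:positive}. Min plays a strategy of $\U|Y$ that keeps the winning probability at most $1/2$. If Max leaves $Y$, she switches to her strategy for the earlier part of $X$. If the play almost surely stays in $Y$, then Max wins with probability at most $1/2$. Otherwise it leaves $Y$ with positive probability, and Max's conditional winning probability after each such history is below $1$. In both cases the total is below $1$.
\end{proof}

\section{Analysis of Excursions}

Fix a payoff vector $y$, and write $f=f_y$ and $m=y(\sink)$. We show that $f$ is computable and describe its behavior near $z=0$. Both results use the fact that each timer brings $z$ closer to $0$.

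Let $\T$ be the set of timers, and let $s=(s_q)_{q\in\T}$ be a tuple of functions on $[0,1]$. Freeze each timer $q$ at $\max(s_q,m)$, and iterate $B_y$ from the constant $m$ at all other nodes. Call the limit $Js$. Let $Hs$ be the restriction of $B_yJs$ to $\T$, and put $\beta=\max\{1/2,\Lambda/(1+\Lambda)\}<1$.

\begin{lem}\label{lem:J}
\begin{enumerate}
\item[(a)] If $|s-s'|\le w$ on $[0,z]$ for a nondecreasing function $w$, then $|Js-Js'|\le w$ and $|Hs-Hs'|\le w$ on $[0,z]$. If $w(u)=au^k$ with $k\ge1$, then $|Hs-Hs'|\le\beta w$ on $[0,z]$.
\item[(b)] If $s$ is a step function, constant on the cells $[z_j,z_{j+1})$ of a finite grid, then so is $Js$. Its entries are the values of the finite game in which delay nodes select grid points.
\item[(c)] $J(f|_\T)=f$, and hence $H(f|_\T)=f|_\T$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (b) and the bound on $J$ in (a) follow by induction on the iterates. Timers take means over $u\le z$, which gives the first bound on $H$. For the second bound, a deadline contributes the factor $1/(k+1)$. A race moves to $q'$ with probability at most $\Lambda/(1+\Lambda)$, and otherwise pays the fixed amount $y(r)$.

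For (c), let $h=J(f|_\T)$. By induction on the iterates, $h\le f$. The iterates have a common Lipschitz constant, so $B_yh=h$ outside $\T$. On $\T$ we have $B_yh\le B_yf=f=h$. Thus $h$ is a supersolution, and $f\le h$.
\end{proof}

\begin{lem}\label{lem:compute}
If $y$ is rational, then the numbers $f(q,0)$ are rational and computable, and $f$ can be approximated uniformly to any given precision.
\end{lem}
\begin{proof}
At $z=0$ the equations describe a finite game with rational data. Let $s_q$ be the constant $f(q,0)$, and let $L$ be the known Lipschitz constant of $f$. Then $|s-f|_\T|\le Lz$, so Lemma~\ref{lem:J} gives $|JH^ns-f|\le L\beta^n$.

On rational step functions, $J$ can be computed exactly by (b). The result of $H$ is then an explicit integral, which can be approximated uniformly by a rational step function. By (a), the rounding errors of the $n$ rounds merely add up.
\end{proof}

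\begin{lem}\label{lem:poly}
If every $s_q$ is a polynomial, then every $(Js)(q,\cdot)$ is a polynomial on some interval $[0,\varepsilon]$.
\end{lem}
\begin{proof}
Near $0$ each $\max(s_q,m)$ is a polynomial, so we may assume $s\ge m$ there. Let $W(q,z)$ be the value at $(q,z)$ of the finite game on the two grid points $\{0,z\}$. By positional determinacy, it is a max-min of finitely many fixed linear combinations of the numbers $s_q(z)$, $s_q(0)$ and $y(e)$. So on some interval $[0,\varepsilon]$, every $W(q,\cdot)$ is a polynomial and is monotone.

Take any grid $0=z_0<\dots<z_n\le\varepsilon$. We show by induction on $j$ that the finite game on this grid has values $W(\cdot,z_j)$ at $z_j$. Replace the lower grid points by their values. Compared with the game on $\{0,z_j\}$, a delay node $q$ now has the extra terminal options $W(q',z_i)$ for $0<i<j$. These lie between $W(q',0)$ and $W(q',z_j)$, so none is better for the owner than $W(q,z_j)$.

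Such options do not change the value. Those of Min are never strictly better during the iteration from below. Those of Max cannot lower the value, and they leave $W$ a solution.

Letting the mesh tend to $0$ and using Lemma~\ref{lem:J}(a,b), we get $Js=W$ on $[0,\varepsilon]$.
\end{proof}

Call a function \emph{expandable} if for every $k$ it equals a polynomial plus $O(z^k)$ as $z\to0$.

\begin{lem}\label{lem:expand}
Every $f(q,\cdot)$ is expandable.
\end{lem}
\begin{proof}
By Lemmas~\ref{lem:J}(a) and~\ref{lem:poly}, $J$ preserves expandability. So does $H$, since each $\omega$ is smooth. By Lemma~\ref{lem:J}(c) it suffices to treat $t=f|_\T$.

We show by induction on $k\ge1$ that $t=P+O(z^k)$ for a tuple $P$ of polynomials. The case $k=1$ is Lipschitz continuity.

Suppose $|t-P|\le az^k$. Then $|t-H^nP|\le a\beta^nz^k$. The tuple $H^nP-P$ is expandable and $O(z^k)$, so its quotient by $z^k$ has a limit at $0$. Letting $n\to\infty$ shows that $(t-P)/z^k$ also has a limit $c$.

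Put $P'=P+cz^k$, so that $t-P'=o(z^k)$. Then
\[
HP'-P'=(HP'-Ht)+(t-P')
\]
is $o(z^k)$. Being expandable, it is $O(z^{k+1})$. Let $e(z)$ be the supremum of $|t-P'|/u^k$ over all timers and all $0<u\le z$. From $t-P'=(Ht-HP')+(HP'-P')$ we obtain $e(z)\le\beta e(z)+O(z)$. Hence $e(z)=O(z)$, that is, $t=P'+O(z^{k+1})$.
\end{proof}

\section{Certificates for Upper Bounds}

To verify a guess by Lemma~\ref{lem:guess}, we must prove inequalities of the form $f_y(p,1)\le0$. Numerical approximation does not suffice, because equality is common: Max may be able to return to the same restart node at no risk. We give certificates that exist whenever the inequality survives a small \emph{relative} increase of the payoffs.

Fix a rational payoff vector $y$ with $y(\sink)\le0$. For $0\le\theta<1$ write $f^\theta=f_{y+\theta|y|}$. For $\theta<\theta'$ and $c=(\theta'-\theta)/2$, the vector $\hat y=y+\theta|y|$ satisfies $\hat y+c|\hat y|\le y+\theta'|y|$. So Lemma~\ref{lem:basic} gives
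\begin{equation}\label{eq:gap}
f^{\theta'}-f^\theta\ \ge\ \tfrac12(\theta'-\theta)\,|f^\theta|.
\end{equation}

\subsection{Near the End of a Region}

\begin{lem}\label{lem:tail}
Given $y$, one can enumerate a list of pairs $(q,\varepsilon)$, with $\varepsilon\in(0,1)$ rational, such that:
\begin{enumerate}
\item[(a)] if $(q,\varepsilon)$ is listed, then $f^0(q,\cdot)\le0$ on $[0,\varepsilon]$;
\item[(b)] for every $\delta\in(0,1)$ there is a rational $\varepsilon\in(0,1)$ such that, for each node $q$, either $(q,\varepsilon)$ is listed or $f^\delta(q,\cdot)>0$ on $(0,\varepsilon]$.
\end{enumerate}
\end{lem}
\begin{proof}
Enumerate all rational $\varepsilon\in(0,1)$ and all functions $g(q,z)=c(q)z^{k(q)}$ with rational $c(q)$ and $k(q)\in\mathbb N$. For each candidate, try to verify that $g$ is a supersolution for $y$ on $[0,\varepsilon]$.

The bound $g\ge y(\sink)$ and the inequalities at nodes other than races are first-order statements over the reals, so they are decidable \cite{Tarski}. At a race node $q$ we accept in two cases:
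\begin{itemize}
\item $y(r)=c(q')=c(q)=0$;
\item $(B_yg)(q,z)/z^{k(q)}<c(q)$ throughout $[0,\varepsilon]$, where either $k(q)=0$, or $y(r)=0$ and $k(q)=k(q')+1$.
\end{itemize}
In the second case the quotient extends to a computable continuous function on $[0,\varepsilon]$, so the test is semi-decidable. When all tests succeed, list every $(q,\varepsilon)$ with $c(q)\le0$. This gives (a).

\emph{Leading terms.} For (b), we use Lemma~\ref{lem:expand}. Each $f^\theta(q,\cdot)$ either has a leading monomial $Cz^k$ with $C\ne0$, or is $O(z^k)$ for all $k$. In the first case its \emph{order} is $k$. In the second case we call the node \emph{flat}, with order $\infty$ and leading monomial $0$.

There are only countably many vectors of orders. So some $\theta<\theta'$ in $(0,\delta)$ give the same order $k(q)$ at every node $q$. Let $C(q)$ be the leading coefficient for $\theta$.

If Chance moves from a choice node $q$ to $q'$ with probability $\pi$, then \eqref{eq:gap} gives
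\[
f^{\theta'}(q,z)-f^\theta(q,z)\ \ge\ \tfrac\pi2(\theta'-\theta)\,|f^\theta(q',z)|.
\]
Hence $k(q')\ge k(q)$. In other words, no cancellation raises the order at $q$.

\emph{The certificate.} For $k$ up to the largest finite order, choose $\eta_k>0$ with $\eta_k>\Lambda\eta_{k-1}$ and with every $\eta_k$ smaller than every nonzero $|C(q)|$. Put $g(q,z)=(C(q)+\eta_{k(q)})z^{k(q)}$, and put $g(q,\cdot)=0$ at flat nodes. This change preserves the signs of the leading monomials and their ordering near $0$. We check the tests for small $z$.
\begin{itemize}
\item At exits, $g(e,\cdot)\ge y(e)$. Also $g\ge y(\sink)$: constant terms are at least $y(\sink)$, and negative terms occur only if $y(\sink)<0$.
\item At a player's choice node, the leading monomial is the largest or smallest of those of the successors. Hence $B_yg=g$ there.
\item A delay node of Max has the leading monomial of its successor if that monomial is constant or positive, and is flat otherwise. The same holds for Min with ``negative'' in place of ``positive''. Again $B_yg=g$.
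\item A deadline node has the order $k$ of its successor. For finite $k$ we have $C(q)=C(q')/(k+1)$, so $B_yg\le g$. In the flat case both sides are $0$.
\item A flat choice node of Chance has only flat successors. At such a node of finite order $k$, let $\rho$ be the total probability of the successors of order $k$. Then $B_yg=(C(q)+\rho\eta_k)z^k+O(z^{k+1})$. If $\rho=1$, the error term is absent. If $\rho<1$, it is absorbed by $(1-\rho)\eta_kz^k$.
\item A race node with $y(r)\ne0$ has order $0$, and $(B_yg)(q,0)=y(r)<g(q,0)$. If $y(r)=0$ and $q'$ is flat, the first acceptance case applies. Otherwise the order is $k=k(q')+1$ and $C(q)=\omega(0)C(q')/(\kappa k)$. Then $(B_yg)(q,z)/z^k$ tends to a limit that is at most $C(q)+\Lambda\eta_{k-1}<C(q)+\eta_k$.
\end{itemize}

\emph{Rational coefficients.} With the exponents fixed, the validity near $0$ of the tests outside race nodes depends only on the signs of finitely many rational affine forms in the coefficients of $g$. Include the coefficients themselves among these forms. The vectors that give the same signs form a relatively open subset of a rational affine space, so rational vectors are dense among them. The second acceptance case at race nodes is an open condition. We can therefore make $g$ rational.

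For all small rational $\varepsilon$, every test now succeeds. If $(q,\varepsilon)$ is not listed, then $C(q)>0$. So for small enough $\varepsilon$ we have $f^\delta(q,\cdot)\ge f^\theta(q,\cdot)>0$ on $(0,\varepsilon]$.
\end{proof}

\subsection{The Whole Region}

The set $N$ in the next proof plays the part of $\widetilde F$: from $N$, Max cannot obtain a positive expected payoff.

\begin{lem}\label{lem:sign}
There is a procedure $\textsc{Nonpos}(y,p)$, for $y$ as above and $p\in Q$, with the following properties. If it halts, then $f^0(p,1)\le0$. If $f^\delta(p,1)\le0$ for some $\delta\in(0,1)$, then it halts.
\end{lem}
\begin{proof}
A \emph{box} is a set $\{q\}\times I$, where $I\subseteq[0,1]$ is a closed rational interval, possibly a point. The procedure searches for a finite family of boxes whose union $N$ contains $(p,1)$, such that each box satisfies one of the following conditions.
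\begin{enumerate}
\item[(i)] $f^0<0$ on the box.
\item[(ii)] $I=\{0\}$ and $f^0(q,0)\le0$; or $I=[0,\varepsilon]$ and $(q,\varepsilon)$ is listed in Lemma~\ref{lem:tail}.
\item[(iii)] $q$ is an exit with $y(q)\le0$; or $q$ is not an exit and the following holds for every $z\in I$. If Min owns $q$, some move from $(q,z)$ leads into $N$. Otherwise all moves lead into $N$, except that the move of a race to $r$ must instead satisfy $y(r)\le0$.
\end{enumerate}
Moves are understood as in $B_y$, so delays and timers range over all $u\in[0,z]$. Conditions (i) and (ii) are semi-decidable by Lemmas~\ref{lem:compute} and~\ref{lem:tail}. Condition (iii) is decidable.

\emph{Soundness.} Let $g=\min(f^0,0)$ on $N$, and $g=f^0$ elsewhere. Then $g\ge y(\sink)$. Where $g=f^0$, we have $B_yg\le B_yf^0=g$. Any other point lies in $N$ and has $f^0>0$, so its box satisfies (iii), and $B_yg\le0=g$ there. Thus $g$ is a supersolution, and $f^0\le0$ on $N$.

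\emph{Completeness.} Let $K=\{(q,z):f^\delta(q,z)\le0\}$. We construct a valid family with $K\subseteq N$. Take $\varepsilon$ from Lemma~\ref{lem:tail}(b). The points of $K$ with $z\le\varepsilon$ are covered by finitely many boxes satisfying (ii).

For each $z_0\in[\varepsilon,1]$, choose a closed rational neighborhood $I(z_0)\subseteq(0,1]$ of $z_0$ such that, for every node $q$:
\begin{itemize}
\item if $f^0(q,z_0)<0$, then $f^0(q,\cdot)<0$ on $I(z_0)$;
\item if $f^\delta(q,z_0)>0$, then $f^\delta(q,\cdot)>0$ on $I(z_0)$;
\item if $(q,u)\in K$ for some $u<z_0$, then one such $u$ lies to the left of $I(z_0)$.
\end{itemize}
By compactness, finitely many of these neighborhoods cover $[\varepsilon,1]$. For each of them add the boxes $\{q\}\times I(z_0)$ with $(q,z_0)\in K$. The second property gives $K\subseteq N$.

Consider one of the added boxes. If $f^0(q,z_0)<0$, it satisfies (i). Otherwise $f^0(q,z_0)=f^\delta(q,z_0)=0$, and we verify (iii). If $q$ is an exit, then $y(q)=0$. For other nodes we first examine the moves from $(q,z_0)$.
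\begin{itemize}
\item At a node of Max, all moves lead into $K$.
\item At a node of Min, some move leads into $K$, since the minimum is attained.
\item At a random node, the continuous function $f^\delta-f^0\ge0$ has mean $0$ over the moves. It therefore vanishes at all of them, since $z_0>0$. By \eqref{eq:gap}, $f^0$ and hence $f^\delta$ vanish there too. So all moves lead into $K$, and $y(r)=0$ at a race.
\end{itemize}
Now let $z\in I(z_0)$. Whenever $(q',z_0)\in K$, the whole box $\{q'\}\times I(z_0)$ lies in $N$. This settles choice nodes. It also settles timers and Max's delays, since each $u\le z$ satisfies $u\le z_0$ or $u\in I(z_0)$. At a delay node of Min, either $(q',z_0)\in K$ and she takes $u=z$, or the third property provides a move into $K$ that is available from $z$.
\end{proof}

\section{Approximate Quantitative Reachability}

\boxit{\textsc{Approximate Value}\\
\textbf{Instance:} A one-clock stochastic timed game, a state with a rational clock value, and a rational $\varepsilon>0$.\\
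\textbf{Task:} Compute a rational $\vartheta$ such that the value of the state lies in $[\vartheta,\vartheta+\varepsilon]$.}

Like the path enumeration algorithm analyzed in \cite{ABM}, our algorithm maintains lower bounds $\Yes$ and $\No$ on the probabilities of winning and losing. It works on the unit game, with initial state $s$, and uses an enumeration $v_1,v_2,\dots$ of all rational guesses.

\boxit{\textbf{Algorithm 1}\\
1.\quad $\Yes:=0$;\ \ $\No:=0$;\ \ $n:=0$\\
2.\quad \textbf{repeat}\\
3.\qquad $n:=n+1$\\
4.\qquad compute $a\in[V_n(s)-1/n,\,V_n(s)]$;\ \ $\Yes:=\max(\Yes,a)$\\
5.\qquad \textbf{for each} $v\in\{v_1,\dots,v_n\}$\\
6.\qquad\quad \textbf{if} $\textsc{Nonpos}(v-v(r),p(r))$ halts within $n$ steps for all restart nodes $r$\\
7.\qquad\quad \textbf{then} compute $b\in[f_v(s),\,f_v(s)+1/n]$;\ \ $\No:=\max(\No,1-b)$\\
8.\quad \textbf{until} $\Yes+\No\ge1-\varepsilon$\\
9.\quad \textbf{return} $\Yes$}

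Line 4 is effective because $V_n$ arises from finitely many maxima, minima and integrals of computable Lipschitz functions. Line 7 is effective by Lemma~\ref{lem:compute}. In line 6, $v-v(r)$ is a rational payoff vector whose entry at $\sink$ is at most $0$, as Lemma~\ref{lem:sign} requires.

\begin{lem}\label{lem:correct}
Throughout Algorithm 1, $\Yes\le V(s)\le1-\No$.
\end{lem}
\begin{proof}
The first inequality follows from $V_n\le V$. If the test in line 6 succeeds, then Lemmas~\ref{lem:sign} and~\ref{lem:basic} give $f_v(p(r),1)\le v(r)$ for all $r$. So $V\le f_v$ by Lemma~\ref{lem:guess}.
\end{proof}

\begin{lem}\label{lem:terminate}
Algorithm 1 terminates.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:value}, $\Yes$ tends to $V(s)$. It suffices to find, for each $\eta\in(0,1)$, a rational guess $v\le v^*+\eta$ for which all calls in line 6 halt. Indeed, then $f_v\le f_{v^*}+\eta=V+\eta$, so $1-\No$ also tends to $V(s)$.

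Let $0=t_0<\dots<t_h=1$ be the distinct entries of $v^*$. Interpolate the points $(t_j,\,t_j+\eta t_j(1-t_j))$ linearly. The slopes are positive and strictly decreasing. A small perturbation keeps this property and makes the values at the $t_j$ rational. Call the resulting function $\varphi$. It satisfies $\varphi(0)=0$, $\varphi(1)=1$ and $\varphi(t)\le t+\eta$. Put $v=\varphi\circ v^*$.

Fix a restart node $r$, and let $t=v^*(r)$ and $y=v-v(r)$. Let $\sigma_->\sigma_+>0$ be the slopes of $\varphi$ to the left and right of $t$. If $t\in\{0,1\}$, choose the missing slope so that these inequalities hold. By concavity,
\[
0\le y(e)\le\sigma_+\,(v^*(e)-t)\ \text{ if }v^*(e)\ge t,
\qquad
y(e)\le\sigma_-\,(v^*(e)-t)<0\ \text{ otherwise}.
\]
Choose $\delta\in(0,1)$ with $(1+\delta)\sigma_+\le(1-\delta)\sigma_-$, and call the right-hand side $\sigma$. Then $y+\delta|y|\le\sigma\,(v^*-t)$. Lemmas~\ref{lem:basic} and~\ref{lem:guess} give
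\[
f_{y+\delta|y|}(p(r),1)\ \le\ \sigma\,\bigl(V(p(r),1)-t\bigr)\ =\ 0.
\]
By Lemma~\ref{lem:sign}, $\textsc{Nonpos}(y,p(r))$ halts.
\end{proof}

Lemmas~\ref{lem:unit}, \ref{lem:correct} and~\ref{lem:terminate} together prove our second result.

\begin{thm}\label{thm:quant}
\textsc{Approximate Value} is solvable for all one-clock stochastic timed games.
\end{thm}

\section{Conclusions and Future Work}

For one-clock stochastic timed games with uniform and exponential delays, qualitative reachability is decidable in polynomial time and the value is a computable real. These games need not be decisive, but global coarseness \cite{ABM} holds on the almost-sure winning region. Upper bounds on values reduce to finitely many restart states, where a concave distortion of the true values supplies the slack needed for finite certificates.

Several questions remain. We have no bound on the running time of Algorithm 1. We do not decide whether the value equals $1$, which by Remark~\ref{rem:example} differs from almost-sure winning, nor do we compare the value exactly with a rational threshold. We have also not treated the more general delay distributions permitted in \cite{BF}.

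\end{document}
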